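# Oscillations of the Density of States for Gaussian Random Matrix Ensembles with Arbitrary Mean and Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact integral representations for the density of states (DOS) of the three classical Gaussian ensembles in an arbitrary, possibly random, external source, and analyze them rigorously for large matrix size $N$. For every Gaussian ensemble whose covariance is comparable to the Wigner–Dyson one, the bulk DOS has an oscillating part of order exactly $N^{-2/\beta}$, which we compute. This proves a conjecture of Kalisch and Braak for all such ensembles. For a doubly stochastic variance profile the amplitude is a spectral determinant. We also show that the conjecture is false in general: every order $N^{-\alpha}$ with $\alpha>1$ is compatible with quadratic level repulsion.

## I. Introduction

Random Matrix Theory models the Hamiltonian of a disordered or chaotic system by a random $N\times N$ matrix $H$, which is real symmetric, complex Hermitian or quaternion self-dual ($\beta=1,2,4$). The index $\beta$ is also the exponent of level repulsion. The mean DOS $\rho(E)$ becomes smooth as $N\to\infty$. At finite $N$ it carries a ripple of size $N^{-\alpha}$, whose period is one level spacing.

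Kalisch and Braak [1] computed the DOS of the Gaussian orthogonal, unitary and symplectic ensembles (GOE, GUE, GSE) from supersymmetric integrals. They found $\alpha=2,1,\frac12$ and conjectured that

$$\alpha=2/\beta \tag{1}$$

whenever the spectrum is approximately translation invariant. Their expansions were later proved [2,3] and extended to the Laguerre ensembles [3] and to even $\beta$ [4]. The ripple is also known for unitary invariant ensembles with one band [5].

These results all rely on the invariance of the ensemble. Without it much less is known. Shamis [6] found the $1/N$ term for the interpolation between GOE and GUE. Edelman, Guionnet and Péché [7] studied $1/N$ corrections for complex Wigner matrices with a Gaussian component. For band matrices the DOS is known pointwise [8], but with errors too large to resolve the ripple. To our knowledge the oscillating term has not been obtained for non-invariant real or quaternion ensembles, nor for a general variance profile in any class.

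We treat the three classes without assuming invariance. Kramers pairs are counted once, both in traces and in $P_H(z)=\prod_j(z-\lambda_j)$. We write

$$g(z)=\frac1N\langle\operatorname{tr}(z-H)^{-1}\rangle,\qquad \rho(E)=-\frac1\pi\operatorname{Im}g(E+i0),\qquad \mathcal N(E)=N\int_{-\infty}^E\rho .$$

Call a Gaussian matrix $H$ *elliptic* if, for constants $0<t\le K$ and all matrices $B$ of its symmetry class,

$$\frac{2t}{\beta N}\operatorname{tr}B^2\le\operatorname{Var}(\operatorname{tr}BH)\le\frac{2K}{\beta N}\operatorname{tr}B^2 . \tag{2}$$

The mean is arbitrary and the entries may be correlated. The Wigner–Dyson ensembles have $t=K$. Our main result (Theorem 2) is that in the bulk of every elliptic ensemble

$$\rho(E)=\rho_s(E)-\frac{\mathcal A(E)}{N^{2/\beta}}\Big[\cos2\pi\mathcal N(E)+O(N^{-1/3})\Big]. \tag{3}$$

Here all derivatives of $\rho_s$ are bounded uniformly in $N$, and the explicit amplitude $\mathcal A$ is bounded above and away from zero. So (1) holds, and the crests lie where the mean counting function is a half-integer.

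Several ingredients come from earlier work. Double integrals for the GUE with a source are due to Brézin and Hikami [9]. Conditioning on the source and using saddle-points is the method of Refs. [10,11]. Characteristic polynomials and supermatrix integrals with a source for $\beta=1,4$ appear in Ref. [12]. Eigenvalue forms of such integrals, and the replacement of Grassmann integration by a differential operator, appear in Ref. [13]. That long-wavelength fluctuations control oscillating terms, through a spectral determinant, is familiar from the two-level function [14,15].

Section II treats the unitary case in detail, including the integration paths used throughout. Section III gives the exact DOS for the other two classes. Section IV evaluates these integrals and identifies the phase. Section V proves (3), computes the amplitude for variance profiles, and gives the counterexample to (1). Section VI is a summary.

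## II. The unitary Ensemble

For each $\beta$ let $V$ have density proportional to $\exp(-\beta N\operatorname{tr}V^2/4)$, which corresponds to $t=K=1$ in (2). We study

$$H=A+\sqrt t\,V, \tag{4}$$

where $A$ is independent of $V$ and lies in the same class. We assume only that, for real $\lambda$ and every $1$-Lipschitz function $\varphi$,

$$\big\langle\exp\big[\lambda(\operatorname{tr}\varphi(A)-\langle\operatorname{tr}\varphi(A)\rangle)\big]\big\rangle\le e^{K\lambda^2}. \tag{5}$$

Every deterministic $A$ qualifies. The DOS is smooth for each $N$, because $V$ contains an independent Gaussian multiple of the identity.

Let $a_j$ be the eigenvalues of $A$ and $\mu$ its mean spectral measure. Put $P=P_A$, $\tau=t/N$, $z=E+i\eta$ with $\eta>0$, and

$$F(w)=P(w)\,e^{(w-z)^2/2\tau},\qquad h(w)=\frac{F'(w)}{F(w)}=\frac{w-z}{\tau}+\sum_j\frac1{w-a_j}.$$

Square brackets denote divided differences, such as $h[p,q]=(h(p)-h(q))/(p-q)$. All logarithms and powers of $w-a_j$ are principal.

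### The exact formula

Let $\beta=2$. We first fix $A$, which we may take diagonal, and average $P_H(z')/P_H(z)$ over $V$. The denominator is a Gaussian integral over $X\in\mathbb C^N$:

$$P_H(z)^{-1}=\text{const}\int dX\,e^{iX^*(z-H)X}.$$

Completing the square in $V$ produces the factor $e^{-\tau(X^*X)^2/2}$ and replaces $A$ in the numerator by $B=A-i\tau XX^*$.

To average the numerator, recall that the eigenvalues of $B+\sqrt tV$ evolve in $\tau$ with Dyson's generator

$$\mathcal L=\frac1\beta\sum_j\partial_{b_j}^2+\sum_{j\ne k}\frac{\partial_{b_j}}{b_j-b_k}.$$

Direct differentiation gives $\mathcal LP_B(p)=-\frac12P_B''(p)$. Hence the average of $P_{B+\sqrt tV}(z')$ is the average of $P_B(p)$, where $p=z'+i\sqrt\tau\,\xi$ and $\xi$ is standard normal. This is a polynomial identity in $B$, so it holds for our complex $B$, for which

$$P_B(p)=P(p)\det\big(1+i\tau X^*(p-A)^{-1}X\big). \tag{6}$$

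We decouple the quartic factor with a Gaussian variable $q\in z+\mathbb R$ of variance $\tau$. The $X$ integral is then Gaussian, with normalization $1/P(q)$ and moments $\overline{|X_j|^2}=i/(q-a_j)$. Therefore

$$\Big\langle\frac{P_H(z')}{P_H(z)}\Big\rangle_V=\iint\frac{dp\,dq}{2\pi i\tau}\,e^{[(p-z')^2-(q-z)^2]/2\tau}\,\frac{P(p)}{P(q)}\,\Pi ,$$

$$\Pi=1-\tau\sum_j\frac1{(p-a_j)(q-a_j)}=\tau h[p,q].$$

The variable $p$ runs upward along any vertical line, and $q$ runs from left to right in the upper half-plane. The factor $\Pi$ is what the Grassmann integration produces in Ref. [1].

At $z'=z$ the left side equals $1$, and its $z'$-derivative is $\langle\operatorname{tr}(z-H)^{-1}\rangle_V$. Averaging over $A$, we obtain for any constant $\omega$

$$g(z)=\frac{z-\omega}t+\frac1{2\pi it}\iint(\omega-p)\,\big\langle h[p,q]\,\Phi\big\rangle\,dp\,dq,\qquad \Phi=\frac{F(p)}{F(q)}. \tag{7}$$

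### Saddle-points and integration paths

Nothing in this subsection depends on $\beta$. Off the real axis write $F=e^{Nf+L}$, where

$$f(w)=\frac{(w-z)^2}{2t}+\int\log(w-a)\,\mu(da),\qquad L(w)=\log P(w)-\langle\log P(w)\rangle .$$

The saddle-point equation is

$$\omega+t\,m(\omega)=z,\qquad m(w)=\int\frac{\mu(da)}{w-a}. \tag{8}$$

By Biane [16], it has a unique solution $\omega(z)$ in the upper half-plane, and $\omega$ is continuous up to the real axis. Moreover $g_0=(z-\omega)/t$ is the Stieltjes transform of the free convolution of $\mu$ with a semicircle law of variance $t$. This convolution has density $\rho_0(E)=\operatorname{Im}\omega(E)/\pi t\le1/\pi\sqrt t$.

We use this $\omega$ in (7) and write

$$\omega=x_0+iv,\qquad D=f''(\omega)=\frac1{t\omega'},\qquad D_3=f'''(\omega).$$

Fix $\kappa>0$. The *bulk* is the set of $E$ with $\rho_0(E)\ge\kappa$. We take $E$ in the bulk and $0<\eta\le N$. Constants $c,C>0$ depend only on $t$, $\kappa$ and $K$.

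For $w=x+is$ with $s>0$, let $J=t\int|w-a|^{-2}\mu(da)$. Then

$$\partial_s\operatorname{Re}f=-\operatorname{Im}f'=-\frac st\Big(1-J-\frac\eta s\Big). \tag{9}$$

The bracket increases with $s$ and has exactly one zero $s=\ell(x)$, where $\eta\le\ell(x)\le\eta+\sqrt t$. So $\operatorname{Re}f(x+is)$ rises to a maximum $M(x)$ at $s=\ell(x)$ and then falls. The saddle-point lies on this curve: $\ell(x_0)=v$.

On the curve $J\le1$, and the Cauchy–Schwarz inequality gives

$$|tf''|\le2,\qquad \operatorname{Re}(tf'')\ge1-J+\frac{2s^2J^2}t\ge\min\Big(\frac12,\frac{s^2}{2t}\Big). \tag{10}$$

Since $f'$ is real on the curve, $M'=f'$ and $M''=1/\operatorname{Re}(1/f'')>0$. Thus $M$ is convex. The slope of the curve is at most $|f''|/\operatorname{Re}f''$.

Also $\operatorname{Re}\omega'>0$, so $v$ increases with $\eta$ and $v\ge\pi t\kappa$. By (10), $\omega(z)$ continues analytically to a disc of radius $c$ about $E$. For a small fixed $r$ and some $c_1>0$,

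$$\operatorname{Re}f(\omega+s)\ge\operatorname{Re}f(\omega)+c_1s^2,\qquad \operatorname{Re}f(\omega+is)\le\operatorname{Re}f(\omega)-c_1s^2\qquad(|s|\le r). \tag{11}$$

Fix $\delta>0$ with $\delta<v-r$ and $\delta^2/t\le c_1r^2$.

*The $q$-path.* It consists of the segment $[\omega-r,\omega+r]$, two vertical connectors at its ends, and the curve $x+i\max(\ell(x),\delta)$ for $|x-x_0|\ge r$. This curve has bounded slope. Convexity and (11) give $M(x)\ge M(x_0)+c_1r|x-x_0|$ for $|x-x_0|\ge r$. By (9), raising the curve to height $\delta$ lowers $\operatorname{Re}f$ by at most $\delta^2/2t$. On a connector, $\operatorname{Re}f$ is smallest at an endpoint. Hence, off the segment,

$$\operatorname{Re}f(q)\ge\operatorname{Re}f(\omega)+\tfrac12c_1r\,|\operatorname{Re}q-x_0|. \tag{12}$$

*The $p$-path.* It is the line $\operatorname{Re}p=x_0$. By (9) and (11), $\operatorname{Re}f(x_0+is)$ is at most $\operatorname{Re}f(\omega)-c_1r^2$ for $0<s\le v-r$. For $s\ge v$ it is concave, so it is at most $\operatorname{Re}f(\omega)-c_1r(s-v)$ when $s\ge v+r$. In the lower half-plane,

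$$\operatorname{Re}f(x_0-is)=\operatorname{Re}f(x_0+is)-2s\eta/t . \tag{13}$$

Near the real axis we compare $p$ with $p^*=x_0+i\max(|\operatorname{Im}p|,\delta)$. Each factor $1/(p-a_j)$ in $\Pi$ cancels against $P(p)$, and $|p^*-a_j|\ge\max(|p-a_j|,\delta)$. So $|\Pi P(p)|\le C|P(p^*)|$. For $|\operatorname{Im}p|<\delta$, the Gaussian factor at $p$ exceeds that at $p^*$ by at most $e^{N\delta^2/2t}$. This uses up at most half of the gain $e^{-Nc_1r^2}$.

Finally, (5) bounds the average of $e^{\operatorname{Re}[L(p^*)-L(q)]}$ by $e^{CK}$. We have proved the following.

**Localization.** *Up to an error $O(e^{CK-cN})$, with constants independent of $K$, we may restrict $q$ to $[\omega-r,\omega+r]$ and $p$ to the two vertical segments of half-length $r$ centered at $\omega$ and $\bar\omega$.*

Terms from the endpoints of these segments obey the same bound, and we omit them below.

On the segments the integrand is a holomorphic amplitude $b$ times the exponential of $N$ times a combination of values of $f$. The amplitude is built from averages of $e^{\pm L}$ and of divided differences of $L'$, which are bounded by (5).

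We use Laplace's method in the following form. Suppose the segments are centered at saddle-points, and $|b(\xi)|\le b_*e^{\lambda|\xi|}$ for complex displacements $\xi$ of size up to $2r$, with $\lambda\le\sqrt N$. Then the integral equals its Gaussian approximation with $b$ replaced by

$$b(0)+O\big(b_*(1+\lambda^2)/N\big). \tag{14}$$

This follows from (11), Cauchy's estimates and Taylor's formula, because odd terms integrate to zero. We need $\lambda\neq0$ only for the counterexample.

### The two contributions

Let $g_s$ be $g_0$ plus the contribution with $p$ near $\omega$. The exponent vanishes at this saddle-point. So $g_s$ is holomorphic and bounded in the disc about $E$, and it defines the smooth part $\rho_s=-\operatorname{Im}g_s/\pi$.

Here the amplitude of $\langle\Pi\Phi\rangle$ is $tf'[p,q]\,W+O(1/N)$, with $W=\langle e^{L(p)-L(q)}\rangle$. Since $\langle L\rangle=0$, $W$ equals $1$ up to second order in the displacements. Put $\xi=p-\omega$. Its Gaussian moments are $\overline{\xi^2}=-1/ND$ and $\overline{\xi^4}=3/(ND)^2$. To order $1/N$, the mean of $\xi$ is

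$$\frac{D_3}{2D}\,\overline{\xi^2}+\frac{ND_3}6\,\overline{\xi^4}=0 .$$

Hence $g_s=g_0+O(N^{-2})$.

For $p$ near $\bar\omega$ we use $h[p,q]\Phi=(\partial_p+\partial_q)\Phi/(p-q)$. Integration by parts turns this contribution into

$$g_{\rm osc}=\frac1{2\pi it}\iint\frac{\langle\Phi\rangle}{p-q}\,dp\,dq . \tag{15}$$

By (11) and (13) it is $O(N^{-1}e^{-cN\eta})$. All estimates are uniform in $\eta$, so we may let $\eta\to0$. Then $\bar\omega$ is a saddle-point too.

For every $\beta$ define, at $z=E$,

$$\chi=\big\langle e^{-2i\operatorname{Im}L(\omega)}\big\rangle,\qquad \Theta=2\pi N-2N\operatorname{Im}f(\omega)-\Big(\frac2\beta-1\Big)\arg D . \tag{16}$$

At the saddle-point, $p-q=-2iv$ and $\langle\Phi\rangle=\chi e^{i\Theta}$. The two Gaussian integrals give $2\pi i/N|D|$. Therefore

$$g_{\rm osc}=\frac{i\,|\omega'|}{2vN}\,\chi e^{i\Theta}+O(N^{-2})\qquad(\beta=2). \tag{17}$$

## III. The other Ensembles

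For $\beta=1$ let $X$ be a real $N\times2$ matrix, and for $\beta=4$ a quaternion column. The integral of $\exp[\frac{i\beta}2\operatorname{tr}X^*(z-H)X]$ is then a constant times $P_H(z)^{-1}$ and $P_H(z)^{-2}$, respectively. We put the same power of $P_H(z')$ in the numerator.

Completing the square gives the factor $\exp[-\frac{\beta\tau}4\operatorname{tr}(X^*X)^2]$ and the same matrix $B=A-i\tau XX^*$ as before. We decouple the quartic term with a real symmetric Gaussian matrix $Q$ of the size of $X^*X$. The eigenvalues $q_l$ of $z+Q$ carry the weights $e^{-\beta(q_l-z)^2/4\tau}$.

After $Q$ is diagonalized, the $X$ integral has normalization $\prod_lP(q_l)^{-\beta/2}$. The entries of $X$ are independent under this weight, with

$$\overline{|X_{jl}|^2}=\frac i{q_l-a_j},\qquad \overline{|X_{jl}|^4}=\Big(1+\frac2\beta\Big)\Big(\frac i{q_l-a_j}\Big)^2 . \tag{18}$$

### The orthogonal Ensemble

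There are two eigenvalues $q_1,q_2$, with Jacobian $|q_1-q_2|$. The numerator is averaged with one variable $p$, as in Section II. The determinant in (6) is now $2\times2$, and (18) gives its mean:

$$\Pi=\prod_{l=1,2}\Big(1-\tau\sum_j\frac1{(p-a_j)(q_l-a_j)}\Big)-\tau^2\sum_j\frac1{(p-a_j)^2(q_1-a_j)(q_2-a_j)} .$$

The double poles in $p$ cancel between the two terms.

### The symplectic Ensemble

Now there is one variable $q$, and the numerator is $P_H(z')^2$. Direct differentiation gives

$$\mathcal L\,P_B(p_1)P_B(p_2)=-\frac12\Big(\partial_{p_1}^2+\partial_{p_2}^2+\frac{\partial_{p_1}-\partial_{p_2}}{p_1-p_2}\Big)P_B(p_1)P_B(p_2).$$

The bracket is the radial Laplacian on real symmetric $2\times2$ matrices. So the numerator averages to the mean of $P_B(p_1)P_B(p_2)$, where $p_1,p_2$ are the eigenvalues of $z'+iY$ and $Y$ is real symmetric with weight $e^{-\operatorname{tr}Y^2/2\tau}$. Using (6) for each factor and then (18), we find

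$$\Pi=\prod_{l=1,2}\Big(1-\tau\sum_j\frac1{(p_l-a_j)(q-a_j)}\Big)+\frac{\tau^2}2\sum_j\frac1{(q-a_j)^2(p_1-a_j)(p_2-a_j)} .$$

For $A=0$, both expressions for $\Pi$ reduce to the brackets found in Ref. [1].

### A common form

Put

$$(w;y_1,y_2)=(p;q_1,q_2),\ \ \nu=1\quad(\beta=1),\qquad (w;y_1,y_2)=(q;p_1,p_2),\ \ \nu=-2\quad(\beta=4),$$

so that $1/\nu=2/\beta-1$. At $z'=z$ the integrand in both cases is $\Pi\Phi$, where

$$\Phi=\frac{F(w)^\nu}{F(y_1)^{\nu/2}F(y_2)^{\nu/2}},\qquad \Pi=\tau^2\Big(h[w,y_1]\,h[w,y_2]+\frac1\nu\,h[w,w,y_1,y_2]\Big).$$

The measure is $(y_1-y_2)\,dw\,dy_1dy_2/Z$, with $y_1$ following $y_2$ along their common path. The Gaussian normalizations are $Z=8\pi i\tau^2$ for $\beta=1$ and $Z=-2\pi i\tau^2$ for $\beta=4$. The integrand is holomorphic, so the common path may be deformed.

Let $u_l=w-y_l$ and $T_l=\partial_w+2\partial_{y_l}$. Then $T_l\Phi/u_l=\nu h[w,y_l]\Phi$, which is regular at $u_l=0$. Differentiating once more, and using $u_2-u_1=y_1-y_2$, we get

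$$\mathcal K\Phi:=T_2\Big(\frac{T_1\Phi}{u_1}\Big)-T_1\Big(\frac{T_2\Phi}{u_2}\Big)=\frac{\nu^2}{\tau^2}\,(y_1-y_2)\,\Pi\,\Phi . \tag{19}$$

We now differentiate the averaged ratio at $z'=z$, with respect to $z'$ for $\beta=1$ and with respect to $z$ for $\beta=4$. In both cases $g$ is the mean of $(z-w)/t$. This gives the exact formula

$$g(z)=\frac{z-\omega}t\pm\frac1{8\pi it}\iiint(\omega-w)\,\langle\mathcal K\Phi\rangle\,dw\,dy_1\,dy_2 , \tag{20}$$

with the upper sign for $\beta=1$ and the lower sign for $\beta=4$.

## IV. Saddle-Point Approximation

We use the paths of Section II for every $p$ and every $q$. The bound $|\Pi\prod_lP(p_l)|\le C\prod_l|P(p_l^*)|$ holds as before, so the localization applies unchanged. Laplace's method is unaffected by the factor $y_1-y_2$: after symmetrization in $y_1,y_2$ it becomes a multiple of $|y_1-y_2|$, which is even.

### The smooth part

Again let $g_s$ be $g_0$ plus the contribution with all variables near $\omega$. Put $\xi=w-\omega$ and $\zeta_l=y_l-\omega$. The amplitude of $\langle\Pi\Phi\rangle$ is

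$$(tD)^2\Big[1+\frac{D_3}{2D}(2\xi+\zeta_1+\zeta_2)+\text{second order}\Big]+O(1/N).$$

The factor $(tD)^2$ cancels the change in the Gaussian normalization. Now $\overline{\xi^2}=-1/\nu ND$, so to order $1/N$ the mean of $\xi$ is

$$\frac{D_3}D\,\overline{\xi^2}+\frac{\nu ND_3}6\,\overline{\xi^4}=-\frac{D_3}{2\nu ND^2}.$$

Since $dD/dz=D_3/tD$, we have for all three classes

$$g_s=g_0+\frac1{2N}\Big(\frac2\beta-1\Big)\frac d{dz}\log D+O(N^{-2}). \tag{21}$$

### The orthogonal Ensemble

The remaining contribution has $p$ near $\bar\omega$, so $u_1$ and $u_2$ are bounded away from zero. From $T_lw=1$, $T_lu_l=-1$ and (19) one checks

$$(\omega-w)\mathcal K\Phi=T_1U_1+T_2U_2+\Big(\frac1{u_2^2}-\frac1{u_1^2}\Big)\Phi , \tag{22}$$

$$U_1=\frac\Phi{u_1}-(\omega-w)\frac{T_2\Phi}{u_2},\qquad U_2=-\frac\Phi{u_2}+(\omega-w)\frac{T_1\Phi}{u_1}.$$

The first two terms of (22) leave a boundary integral of $2(U_2-U_1)$ over $y_1=y_2$. There

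$$U_2-U_1=(T_1+T_2)\big[(\omega-w)\Phi/u_1\big].$$

The derivative $T_1+T_2$ is tangent to this boundary, so only endpoint terms remain. Consequently

$$g_{\rm osc}=-\frac1{8\pi it}\iiint\frac{(y_1-y_2)(u_1+u_2)}{u_1^2u_2^2}\,\langle\Phi\rangle\,dw\,dy_1dy_2=O(N^{-2}e^{-cN\eta}).$$

At $\eta=0$ the saddle-point has $u_1=u_2=-2iv$. The $p$ integral gives $i(2\pi/N\bar D)^{1/2}$. The ordered $q$ integrals, including the factor $q_1-q_2$, give $2\sqrt\pi\,(2/ND)^{3/2}$. Thus

$$g_{\rm osc}=\frac{i\,t|\omega'|^2}{4v^3N^2}\,\chi e^{i\Theta}+O(N^{-3})\qquad(\beta=1). \tag{23}$$

### The symplectic Ensemble

If both $p_1$ and $p_2$ are near $\bar\omega$, then (22) applies and the contribution is $O(N^{-2}e^{-cN\eta})$.

The main term has $p_1$ near $\omega$ and $p_2$ near $\bar\omega$. Its domain is a product of three segments. One integration by parts in (19) gives

$$g_{\rm osc}=\frac1{4\pi it}\iiint\big\langle\big(h[q,p_1]-h[q,p_2]\big)\Phi\big\rangle\,dq\,dp_1dp_2=O(N^{-1/2}e^{-cN\eta}).$$

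At $\eta=0$ we have $f'[\omega,\omega]=D$ and $f'[\omega,\bar\omega]=0$, so the bracket contributes $ND$ to leading order. The Gaussian integrals give $-(2\pi/N|D|)(\pi/ND)^{1/2}$. Hence

$$g_{\rm osc}=\frac i{2t}\Big(\frac{\pi t|\omega'|}N\Big)^{1/2}\chi e^{i\Theta}+O(N^{-3/2})\qquad(\beta=4). \tag{24}$$

### The phase

Define

$$\Lambda(z)=\langle\log P_H(z)\rangle,\qquad \Lambda_0(z)=Nf(\omega)+\tfrac12\big(2/\beta-1\big)\log(tD).$$

We have $\Lambda'=Ng$, and $df(\omega)/dz=g_0$ because $f'(\omega)=0$. So (21) and the bounds on $g_{\rm osc}$ give

$$\Lambda'-\Lambda_0'=O\big(N^{-1}+N^{1-2/\beta}e^{-cN\eta}\big).$$

At $\eta=N^{2/3}$, both $\Lambda$ and $\Lambda_0$ equal $\langle\log P(z)\rangle+O(N/\eta^2)$. For $\Lambda$ this is Taylor's formula in $V$, whose linear term has mean zero. For $\Lambda_0$ it follows from $|\omega-z|\le t/\eta$.

Integrating down to $\eta=0$ gives $\Lambda(E+i0)=\Lambda_0(E)+O(N^{-1/3})$. Since $\operatorname{Im}\Lambda(E+i0)=\pi(N-\mathcal N(E))$, this identifies the phase $\Theta$ in (16).

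We insert $v=\pi t\rho_0$ in (17), (23) and (24) and collect the results.

**Theorem 1.** *Let $\beta\in\{1,2,4\}$ and let $H$ satisfy (4) and (5). Uniformly in the bulk,*

$$\rho(E)=\rho_s(E)-\frac{R(E)}{N^{2/\beta}}\operatorname{Re}\big(\chi e^{i\Theta}\big)+O(N^{-1-2/\beta}), \tag{25}$$

*where*

$$R=2\,\Gamma\Big(1+\frac2\beta\Big)\,\rho_0\left(\frac{|\omega'|}{4\pi^2t\rho_0^2}\right)^{2/\beta},\qquad \Theta=2\pi\mathcal N(E)+O(N^{-1/3}).$$

*The function $\rho_s$ is holomorphic and equals $\rho_0+O(1/N)$ in a disc of radius $c$ about $E$. Moreover $c\le R\le C$.*

The bounds on $R$ follow from (10). By Cauchy's estimates every derivative of $\rho_s$ is bounded uniformly in $N$, whereas $\Theta'=2\pi N\rho_0+O(1)$. So the second term of (25) cannot be absorbed into the first.

## V. The Exponent $\alpha$

Theorem 1 reduces conjecture (1) to the question whether $|\chi|$ stays away from zero. For deterministic $A$ we have $\chi=1$. In general $\chi$ is a value of the characteristic function of the linear statistic $\sum_j\arg(\omega-a_j)$, whose test function is smooth on a scale independent of $N$.

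### Elliptic Gaussian ensembles

Let $H$ satisfy (2). The lower bound lets us write $H$ in the form (4) with $A$ Gaussian. By the upper bound, $A-\langle A\rangle$ is linear in a standard normal vector $\xi$, with $\operatorname{tr}(A-\langle A\rangle)^2\le2K|\xi|^2/N$. Gaussian concentration then gives (5).

We estimate $\chi$ by the second-order Poincaré argument of Chatterjee [17]. Let $Y=2\operatorname{Im}L(\omega)$, as a function of $\xi$. The resolvent of $A$ at $\omega$ has norm at most $1/v$. Hence $|\nabla Y|\le C$, and the Hessian of $Y$ has operator norm at most $C/N$.

With an independent copy $\xi'$, put

$$U(\xi)=\int_0^1\nabla Y(\xi)\cdot\big\langle\nabla Y(\theta\xi+\sqrt{1-\theta^2}\,\xi')\big\rangle_{\xi'}\,d\theta .$$

Gaussian integration by parts gives $\langle Y\psi(Y)\rangle=\langle U\psi'(Y)\rangle$. In particular $\langle U\rangle=\operatorname{Var}Y\le C$. The Lipschitz constant of $U$ is at most $C/N$, so $\operatorname{Var}U\le C/N^2$.

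The function $\phi(\lambda)=\langle e^{-i\lambda Y}\rangle$ therefore obeys $\phi'=-\lambda\operatorname{Var}(Y)\,\phi+O(1/N)$ on $[0,1]$. It follows that

$$\chi=\exp\big[-2\operatorname{Var}\operatorname{Im}L(\omega)\big]+O(1/N), \tag{26}$$

and the exponential is bounded away from zero. Together with Theorem 1 this proves our main result.

**Theorem 2.** *For every elliptic Gaussian ensemble with $\beta\in\{1,2,4\}$, formula (3) holds uniformly in the bulk, with*

$$\mathcal A=R\,\exp\big[-2\operatorname{Var}\operatorname{Im}L(\omega)\big],\qquad c\le\mathcal A\le C .$$

*In particular $\alpha=2/\beta$.*

### Variance profiles

Let $H$ have independent centered Gaussian entries, up to symmetry. Each of the $\beta$ real components of an off-diagonal entry $H_{ij}$ has variance $S_{ij}/\beta$, and $\langle H_{ii}^2\rangle=2S_{ii}/\beta$. Assume that $S$ is symmetric and doubly stochastic, with

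$$t\le NS_{ij}\le K,\qquad 0<t<1 .$$

Then (2) holds. The matrix $A$ has the profile $S^\circ_{ij}=S_{ij}-t/N$, with row sums $\sigma^2=1-t$. If $1,s_2,\dots,s_N$ are the eigenvalues of $S$, then those of $S^\circ$ are $\sigma^2,s_2,\dots,s_N$.

The measure $\mu$ converges, with all moments, to the semicircle law of variance $\sigma^2$. Write $E=2\cos\vartheta$ with $0<\vartheta<\pi$, and $m_0=e^{-i\vartheta}$. Uniformly on compact subsets of $(-2,2)$,

$$m(\omega)\to m_0,\qquad \omega'\to\frac{1-\sigma^2m_0^2}{1-m_0^2},\qquad \rho_0\to\rho_{\rm sc}=\frac{\sqrt{4-E^2}}{2\pi}. \tag{27}$$

It remains to compute the variance in (26). For $\beta=1,2$ such formulas are known [18]. We recall the counting argument, which also covers $\beta=4$.

Expand $\operatorname{tr}A^k$ and $\operatorname{tr}A^l$ in closed walks. A pair of walks contributes to the covariance only if the two share an edge and together use every edge at least twice. A shape with $n$ vertices contributes $O(N^{n-(k+l)/2})$. The value $n=(k+l)/2+1$ would require a tree with every edge used exactly twice, and then no edge is shared.

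For $n=(k+l)/2$, both walks go once around a common cycle of length $d$, and each explores its own trees attached to the cycle. For $d=1$ the cycle is a loop, and for $d=2$ it is an edge used twice by each walk. The factors are as follows.

- The first walk has $\binom k{(k-d)/2}$ shapes, and the second has $\binom l{(l-d)/2}$.
- A tree edge carries the real factor $|A_{ij}|^2$. Summing from the leaves gives $\sigma^2$ per edge.
- The real part of the product of entries around the cycle has variance $\beta^{-1}\prod S^\circ_{ij}$. The second walk can enter the cycle at $d$ points and in two directions. The cycle thus gives $(2d/\beta)\operatorname{tr}(S^\circ)^d$.

For $d=1,2$ the last factor follows instead from $\operatorname{Var}A_{ii}=2S^\circ_{ii}/\beta$ and $\operatorname{Var}|A_{ij}|^2=2(S^\circ_{ij})^2/\beta$.

The binomials are the Fourier coefficients of $(2\cos\theta)^k$. So for a real polynomial $\varphi$ with $\varphi(2\sigma\cos\theta)=\varphi_0+2\sum_{d\ge1}\varphi_d\cos d\theta$,

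$$\operatorname{Var}\operatorname{tr}\varphi(A)=\frac2\beta\sum_{d\ge1}d\,\varphi_d^2\,\operatorname{tr}(S^\circ/\sigma^2)^d+o(1). \tag{28}$$

This extends to smooth $\varphi$ with bounded derivative, by polynomial approximation in $C^1[-2\sigma,2\sigma]$. Indeed, the left side is controlled by the Poincaré inequality $\operatorname{Var}\operatorname{tr}\varphi(A)\le2K\int\varphi'^2d\mu$. On the right side all the traces are bounded by $K/\sigma^2$.

For $\varphi(a)=\operatorname{Im}\log(\omega-a)$ the limiting coefficients are $\varphi_d=-\sigma^d\operatorname{Im}(m_0^d)/d$. Summing the series gives

$$\operatorname{Var}\operatorname{Im}L(\omega)=\frac1\beta\log\frac{|\det(1-m_0^2S^\circ)|}{\det(1-S^\circ)}+o(1). \tag{29}$$

We insert (27) and (29) into Theorem 2. The eigenvalue $\sigma^2$ of $S^\circ$ cancels the dependence of $R$ on $t$. We also use $|1-m_0^2|^2=4-E^2$ and $|1-m_0^2s|^2=(1-s)^2+(4-E^2)s$.

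**Theorem 3.** *For such a variance profile, uniformly on compact subsets of $(-2,2)$,*

$$\mathcal A(E)=\frac{\Gamma(1+2/\beta)}{\pi}\,(4-E^2)^{\frac12-\frac3\beta}\prod_{k=2}^N\left[1+\frac{(4-E^2)\,s_k}{(1-s_k)^2}\right]^{-1/\beta}+o(1). \tag{30}$$

Positive eigenvalues of $S$ damp the ripple, and negative ones enhance it.

Two known cases provide checks. For $S_{ij}=1/N$ the product is $1$, and (30) agrees with the amplitude of Ref. [4]. Next let $\beta=2$ and let $A$ be $\sigma$ times a GOE matrix. Then (29), applied to $A$ with $\beta=1$, shows that the GUE amplitude is multiplied by $t/|1-\sigma^2m_0^2|$. This is the factor found by Shamis [6].

### A counterexample

Let $\beta=2$, $0<t<1$ and $\gamma>0$. Take $N=nN_1$ with $n=\lfloor\gamma\log N_1\rfloor$. Let $A$ be block diagonal, with $n$ independent blocks, each $\sigma$ times an $N_1\times N_1$ GUE matrix. Then $H$ is Gaussian with independent entries and a doubly stochastic profile. It violates (2) only in that $K$ is now of order $n$.

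The localization error $O(e^{Cn-cN})$ is still smaller than any power of $N$. Since $L$ is a sum of $n$ independent terms,

$$\langle e^{L(p)-L(q)}\rangle=W_1(p,q)^n,$$

where $W_1$ is holomorphic and bounded near both saddle-points.

At $(p,q)=(\omega,\omega)$ we have $W_1=1$. So the amplitude of $\langle\Pi\Phi\rangle$ is $O(e^{Cn|\xi|})$, and $\rho_s$ is holomorphic and equal to $\rho_0+o(1)$ in a fixed disc.

At $(p,q)=(\bar\omega,\omega)$, the function $W_1$ takes the value $\chi_1$ that belongs to a single block. By (26) and (29),

$$\operatorname{Im}\chi_1=O(1/N_1),\qquad \chi_1\to\Big[1+\frac{(4-E^2)(1-t)}{t^2}\Big]^{-1/2}.$$

Thus $|W_1^n|\le|\chi_1|^ne^{Cn|\xi|}$ near this point. We apply (14) to (15) with $\lambda=Cn$. This yields the leading term of (17) with $\chi=\chi_1^n$, up to a *relative* error $O(n^2/N)$. In particular $\rho\to\rho_{\rm sc}$ locally uniformly on $(-2,2)$.

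For the local statistics we use Theorem 2 of Shcherbina [11]. It assumes that the eigenvalues of $A$ have finite second moments and that their empirical measure converges in probability to a fixed, compactly supported measure. It states that the rescaled correlation functions of $A+\sqrt tV$ converge to the sine-kernel determinants, at every point near which the DOS converges uniformly to a positive limit. These hypotheses hold here.

**Theorem 4.** *For this ensemble and every $|E|<2$, the local correlation functions converge to those of the GUE. They are thus translation invariant, with repulsion exponent $2$. Nevertheless*

$$\rho(E)=\rho_s(E)-N^{-\alpha(E)+o(1)}\big[\cos\Theta+o(1)\big],\qquad \alpha(E)=1+\frac\gamma2\log\Big[1+\frac{(4-E^2)(1-t)}{t^2}\Big].$$

As $\gamma$ varies, $\alpha$ takes every value in $(1,\infty)$. It also changes with the energy within a single ensemble.

## VI. Conclusions

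Equations (7) and (20) give the exact DOS of the three classical ensembles in an arbitrary source. Their saddle-point evaluation extends the oscillating term of Ref. [1] to all elliptic Gaussian ensembles. The order of this term is $N^{-2/\beta}$, and its phase is $2\pi$ times the mean counting function. Its amplitude is not universal: it contains the factor $\chi$, which measures fluctuations of the spectrum on the scale of the whole band.

This determines the range of validity of the conjecture $\alpha=2/\beta$. It holds when the covariance is comparable to the Wigner–Dyson one. It can fail once the upper bound in (2) is relaxed by a factor $\log N$, even though the local statistics do not change. Local translation invariance is therefore not sufficient.

We have not treated the band edges, the classes C and D, or ensembles that violate the lower bound in (2), such as band matrices with vanishing entries. The right side of (30) still makes sense for band matrices, but our proof does not apply to them.
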